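# Optimal Rewrite Preprocessing for Tensor Contraction with ZX Calculus

Claude

*Autonomous unpublished manuscript*

### A Rank-Theoretic Approach

## Abstract

The cost of contracting a tensor network bond by bond is exponential in the treewidth of its line graph. Rewrite preprocessing tries to lower that treewidth by first passing to an equivalent network. Han recently gave two ZX rewrites that never raise it, and left open how far it can be lowered and whether the method extends beyond qubits.

We determine the best that rewriting can achieve, for every diagram, up to a lower order term. The answer is a quantity $\kappa$ built from cut ranks, which we call the *rank congestion*. No tensor network that agrees with a ZX diagram for all values of its phases has a line graph of treewidth below $\kappa-1$. Conversely, given a tree attaining $\kappa$, a polynomial time algorithm produces an equivalent ZX diagram whose line graph has treewidth $\kappa+O(\sqrt\kappa)$. The theorem extends to arbitrary bounded bond dimensions and to networks containing generic tensors.

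The optimal rewrite uses integer arithmetic and a construction of Behrend. Some non-Clifford ingredient is unavoidable: we determine the optimum over Clifford rewrites up to an additive constant, and show that it can be larger by a factor of $4/3$, and asymptotically by no more.

# 1 Introduction

## 1.1 Background of Rewrite Preprocessing

Amplitudes of quantum circuits, partition functions and decoding likelihoods are all values of tensor networks. Markov and Shi [18] showed that the cost of the best contraction order of a network $G$ is governed by the treewidth of its line graph $G^*$. That treewidth depends on how the network is drawn, and one computation has many drawings.

Han [13] exploits this freedom with two operations based on $K_3$ local complementation. His main result is that they never increase $\mathrm{tw}(G^*)$. His evidence that they decrease it is numerical, and they apply only to bonds of dimension two.

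We ask for the minimum of $\mathrm{tw}(F^*)$ over *all* networks $F$ equivalent to $G$. Place the phases of a graph-like ZX diagram at the leaves of a cubic tree. Each internal vertex splits them into three sets $A,B,C$. Writing $\rho$ for the cut rank over $\mathbb F_2$, put

$$\kappa=\min_{\text{trees}}\ \max_{\text{internal vertices}}\ \frac{\rho(A)+\rho(B)+\rho(C)}2 .$$

For such a diagram with at least one edge, our main theorem reads

$$\kappa-1\ \le\ \min_F\ \mathrm{tw}(F^*)\ \le\ \kappa+O(\sqrt\kappa).$$

With $\rho(A)$ replaced by the number of edges leaving $A$, the expression for $\kappa$ is a known formula for $\mathrm{tw}(G^*)+1$ [14, 19]. So the total effect of optimal rewriting is to replace the size of each cut by its rank.

## 1.2 Related Work: Finding Good Equivalent Networks

One line of work edits the network locally. Besides Han's operations, it includes the search over ZX rewrites of Cam and Martiel [6] and the factoring of large tensors by Dudek, Dueñas-Osorio and Vardi [12]. These methods do not compare their output with the best equivalent network.

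A second line uses rank-width. Van den Nest et al. [21] represent graph states by tree tensor networks along a rank decomposition. Kwon and Oum [16] show that a graph of rank-width $r$ is a pivot-minor of a graph of treewidth at most $2r$. Simulation algorithms exponential in $r$ were given in 2026 by Kuyanov and Kissinger [15], Codsi and Laakkonen [10], and de Colnet et al. [11]. The best published bound we know is $\tilde O(4^r)$ [15].

The rank congestion lies between $r$ and $3r/2$, so our rewriting gives $2^{3r/2+O(\sqrt r)}$ by ordinary contraction. Its main feature, however, is a matching lower bound on each individual diagram.

A third line concerns lower bounds. Those of Cheng and Pan [8] apply to specified networks. Austrin, Kaski and Kubjas [1] bound all networks for a multilinear map by the rank across a single edge of a tree, which here gives $r$. Our bound uses the three edges at a vertex together, and is tight for bond-by-bond contraction.

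## 1.3 Outline

Section 2 defines rewrites, and Section 3 proves the lower bound. Section 4 develops the identities behind the upper bound. Section 5 assembles them into an algorithm, proves the main theorem, and compares it with $K_3$ preprocessing. Section 6 treats Clifford rewrites.

## 1.4 Statement of Originality

Theorems 5.1, 6.2 and 6.3 and the comparisons in Section 5.2 are new to our knowledge. They use the following earlier ideas.

- Lemma 3.2 is the congestion argument of Harvey and Wood [14]. Compression along a tree is as in [21].
- The normal form in Lemma 4.3 is due to Bravyi, Fattal and Gottesman [5] for qubits, Looi and Griffiths [17] for squarefree dimensions, and Wong and Jiang [22] in general. The last authors remark that it can be carried out in place. We include a proof because we need that refinement.
- The sum of squares in Lemma 4.5 comes from Behrend [3], Chandra, Furst and Lipton [7], and Strassen [20]. Christandl et al. [9] use conversions of this kind between tensor network representations of states. Our addition is an implementation in small gates that keeps the treewidth low.

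All results are theoretical. No simulations were run.

# 2 Tensor Networks and Rewrites

Logarithms are to base two. Networks have no loops, and bonds have dimension at least two. We fix an integer $d\ge2$, on which constants in $O(\cdot)$ and polynomial running times may depend.

## 2.1 Complexity of Contraction

**Definition 2.1 (Contraction Width).** The *weight* $\mathrm{wt}(E)$ of a set of bonds is the logarithm of the product of their dimensions. The weight of a tree decomposition of $G^*$ is the largest weight of a bag. The *contraction width* $w(G)$ is the least weight of such a decomposition.

For qubit networks, $w(G)=\mathrm{tw}(G^*)+1$. In general, the best bond-by-bond contraction takes $2^{w(G)}$ arithmetic operations up to a polynomial factor, and a tree decomposition supplies the corresponding order [18, 19].

## 2.2 Slots

Rules such as local complementation hold whatever the phases of the spiders are. We make this property the definition of a rewrite.

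**Definition 2.2 (Slots, Skeleton and Rewrite).** Let $G$ be a network without loose bonds in which at least three non-isolated vertices, the *slots*, have unspecified entries. Removing the slots leaves a tensor $\psi_G$, the *skeleton*, with one index for each leg of a slot. A bond between two slots contributes an identity matrix.

A *rewrite* of $G$ is any network $F$ with the same slots and with $\psi_F=\psi_G$. The size of $F$, its other tensors and its internal bond dimensions are unrestricted.

Equivalently, $F$ and $G$ have the same value for every filling of the slots. We assume throughout that $\psi_G\neq0$.

## 2.3 Stabiliser Tensors

A *register* is a list of wires of dimensions $n_1,\dots,n_s\le d$, with basis indexed by $\Gamma=\prod_i\mathbb Z_{n_i}$. Its *Pauli operators* are the unit multiples of $X^aZ^b$, where

$$X^a|x\rangle=|x+a\rangle,\qquad Z^b|x\rangle=e^{2\pi i\sum_j b_jx_j/n_j}|x\rangle .$$

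Modulo phases they form an abelian group $\mathcal P$ of order $|\Gamma|^2$. The order of a Pauli operator always means its order in $\mathcal P$. For $K\le\mathcal P$, let $K^\perp$ consist of the operators commuting with all of $K$. The commutation pairing is nondegenerate, so $(K\cap K')^\perp=K^\perp K'^\perp$.

A nonzero tensor $\varphi$ is a *stabiliser tensor* if the group $S\le\mathcal P$ of operators having $\varphi$ as an eigenvector has order $|\Gamma|$. In that case $S=S^\perp$. We call a linear map *Clifford* if it is a stabiliser tensor. We use the following standard facts [2, 4].

1. An outer product or contraction of stabiliser tensors is zero or a stabiliser tensor.
2. A stabiliser tensor is described by generators of $S$, their eigenvalues, and one nonzero entry. Such descriptions can be updated under outer products and contractions in polynomial time. Computations with subgroups of $\mathcal P$ also take polynomial time.
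3. Let $S_A$ be the subgroup of $S$ supported on a set $A$ of wires. The reduced density matrix on $A$ is a multiple of a projector of rank $|\Gamma_A|/|S_A|$.

**Definition 2.3 (ZX Network).** A *ZX network* is a network with slots whose bonds have dimension at most $d$ and whose other vertices are stabiliser tensors.

**Example 2.4.** A $z$-spider of phase $\alpha$ is a phase-free spider with an extra leg joined to the vector $(1,e^{i\alpha})$, and $x$-spiders are similar. Declaring these vectors to be slots turns a ZX diagram into a ZX network, and raises $w$ by at most one. Spiders with Clifford phases may stay in the skeleton. Qudit $Z$-boxes are treated in the same way, and any other tensor can be a slot in its entirety.

# 3 Treewidth and Rank Congestion

For a set $A$ of slots, regard $\psi_G$ as a matrix whose rows are indexed by the legs of $A$ and whose columns are indexed by the other legs. Let $\rho(A)$ be the logarithm of its rank. We use the same notation for a set of legs of any tensor.

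For a graph-like diagram with a slot on every spider, $\psi_G$ is a graph state and $\rho$ is the cut rank over $\mathbb F_2$ [21].

Suppose that $A,B,C$ partition the slots. The support of $\psi_G$ on $B\cup C$ lies in the tensor product of its supports on $B$ and on $C$. Hence $\rho(A)=\rho(B\cup C)\le\rho(B)+\rho(C)$, that is,

$$\rho(A)\le\tfrac12\big(\rho(A)+\rho(B)+\rho(C)\big).\tag{1}$$

**Definition 3.1 (Rank Congestion).** A *layout* is a tree $T$ whose leaves are the slots and whose other vertices have degree three. Each internal vertex divides the slots into three *parts* $A,B,C$. Let $\kappa(G,T)$ be the maximum of

- the numbers $\frac12(\rho(A)+\rho(B)+\rho(C))$ at the internal vertices, and
- the total weights of the legs of the individual slots.

The *rank congestion* is $\kappa(G)=\min_T\kappa(G,T)$.

It depends only on the skeleton, so rewriting does not change it.

**Lemma 3.2 (A Tree Decomposition Gives a Layout).** Let $F$ be a network with slots, and take a tree decomposition of $F^*$ of weight $w$. Then each slot has weight at most $w$. Moreover, one can find in polynomial time a layout with the following property. At each internal vertex, the parts extend to a partition $N_A\supseteq A$, $N_B\supseteq B$, $N_C\supseteq C$ of all vertices of $F$ such that the bonds between different classes have total weight at most $w$.

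*Proof.* The bonds at a vertex $v$ form a clique of $F^*$, so they lie in a common bag. This proves the first claim. Attach to that bag a new leaf $\ell_v$ containing exactly these bonds. By duplicating bags, make all degrees at most three. A bond $uv$ now lies in every bag on the path from $\ell_u$ to $\ell_v$.

Take the smallest subtree containing the leaves of the slots, and suppress its vertices of degree two. This is a layout. Deleting one of its internal vertices $t$ from the full tree leaves three components, and we classify $v$ by the component containing $\ell_v$. Every bond between different classes lies in the bag at $t$. ∎

**Lemma 3.3 (No Rewrite Beats the Rank Congestion).** This layout satisfies $\kappa(F,T)\le w$. In particular, $w(F)\ge\kappa(G)$ for every rewrite $F$ of $G$.

*Proof.* At an internal vertex, let $m_{AB},m_{BC},m_{CA}$ be the weights of the bonds between the respective classes. Fix the indices on the bonds leaving $N_A$. The value of $F$ then becomes a multilinear function of the slots in $A$ times a multilinear function of the other slots. Summing over those indices, and arguing likewise for $B$ and $C$, gives

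$$\rho(A)\le m_{AB}+m_{CA},\qquad\rho(B)\le m_{AB}+m_{BC},\qquad\rho(C)\le m_{BC}+m_{CA}.\tag{2}$$

The right-hand sides add up to at most $2w$. ∎

# 4 Rewriting a Tensor with Three Registers

To match Lemma 3.3, we must make all three inequalities in (2) nearly tight at once. We must also perform every change of basis in small steps, because a single dense matrix on $k$ wires already has $2k$ legs.

A *circuit* is a sequence of linear maps, called *gates*, each with $O(1)$ input and output wires. Gates need not be unitary, and they may create or remove wires. The *breadth* of a circuit is the largest weight of the wires present at its start, at its end, or between two gates. Reading a circuit backwards transposes it and preserves its breadth.

In this section all wires have prime power dimension. Any other wire can be split into such wires by one Clifford gate, using the Chinese remainder theorem. Every circuit below has polynomial size and is found in polynomial time.

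## 4.1 A Normal Form of Small Breadth

**Lemma 4.1 (Encoding an Eigenspace).** Let $P$ be a Pauli operator of prime order $p$ on a register $A$. Each eigenspace of $P$ is the image of a Clifford isometry from a register of weight $\mathrm{wt}(A)-\log p$. The isometry is a circuit of Clifford gates of breadth $\mathrm{wt}(A)$.

*Proof.* The operator $P$ acts nontrivially on a set $I$ of wires whose dimensions are powers of $p$. On such a wire, of dimension $n$, it is proportional to $X^{an/p}Z^{bn/p}$ with $0\ne(a,b)\in\mathbb Z_p^2$.

The Fourier transform and the gate $|x\rangle\mapsto e^{\pi ix(x+n)/n}|x\rangle$ act on $(a,b)$ by generators of $SL_2(\mathbb Z_p)$. We may therefore conjugate each factor to $Z^{n/p}$. The eigenvalue of $P$ is now determined by $\sum_{i\in I}x_i \bmod p$.

Choose $j\in I$ with $n_j$ least, and apply $x_j\leftarrow x_j+x_i$ for every other $i\in I$. These maps are group automorphisms, because $n_j$ divides $n_i$. Each eigenspace is now given by a condition $x_j\equiv c\pmod p$. It is the image of the gate $|y\rangle\mapsto|py+c\rangle$ from a wire of dimension $n_j/p$, and that wire is omitted if $n_j=p$. Follow this gate by the inverses of the earlier ones. ∎

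**Corollary 4.2 (Compression).** Let $A$ be a set of wires of a stabiliser tensor $\varphi$. Then $\varphi=V\varphi'$, where $V$ is a Clifford isometry from a register $A'$ to $A$, given by a circuit of breadth $\mathrm{wt}(A)$. The stabiliser tensor $\varphi'$ has no nontrivial stabiliser supported on $A'$, and $\mathrm{wt}(A')=\rho(A)$.

*Proof.* If $S_A$ is nontrivial, it has an element of prime order. Let $V$ encode the eigenspace that supports $\varphi$, so that $\varphi=V(V^\dagger\varphi)$, and repeat with $V^\dagger\varphi$. Isometries preserve the rank across the cut, so the last claim follows from fact 3. ∎

Write $\mathrm{EPR}_p=\sum_{u=0}^{p-1}|uu\rangle$ and $\mathrm{GHZ}_p=\sum_{u=0}^{p-1}|uuu\rangle$. In a diagram these are a plain bond and a three-legged $z$-spider.

**Lemma 4.3 (Normal Form).** Every stabiliser tensor on three registers $A,B,C$ can be written as

$$\varphi=c\,(U_A\otimes U_B\otimes U_C)\,\Phi .$$

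Here $c$ is a scalar, and $\Phi$ is an outer product of tensors $\mathrm{EPR}_p$ shared by two registers and tensors $\mathrm{GHZ}_p$ shared by all three, for primes $p\le d$. Each $U_R$ is an isometry given by a circuit of breadth at most $\mathrm{wt}(R)+\log d$. For qubits, all the gates are Clifford.

*Proof.* We use induction on the total weight. By Corollary 4.2 we may assume that $S_A$, $S_B$ and $S_C$ are trivial. If no wires remain, $\varphi$ is a scalar.

Otherwise, name the registers so that $|\Gamma_A|\ge|\Gamma_B|\ge|\Gamma_C|$. The group $S_{AB}$ is the kernel of the restriction map $S\to\mathcal P_C$, so

$$|S_{AB}|\ge|\Gamma_A||\Gamma_B|/|\Gamma_C|>1 .$$

Choose $P_A\otimes P_B^{-1}\in S_{AB}$ of prime order $p$. Neither factor is trivial, so both have order $p$. There are two cases.

1. Some $Q\in S_{AB}$ fails to commute with $P_A$. Put $J=\{A,B\}$.
2. Otherwise $P_A\in(S\cap\mathcal P_{AB})^\perp=S\,\mathcal P_C$, so $P_A\otimes P_C^{-1}\in S$ for some $P_C$. The operator $P_C$ is nontrivial because $P_A\notin S$. It has order $p$ because $P_C^p\in S_C$. Since $P_A\notin S=S^\perp$, some $Q\in S$ fails to commute with $P_A$. Put $J=\{A,B,C\}$.

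In both cases $Q=\bigotimes_{R\in J}Q_R$. Let $\zeta=e^{2\pi i/p}$. After replacing $Q$ by a power and adjusting phases, we have

$$P_A^p=I,\qquad P_AQ=\zeta QP_A,\qquad Q\varphi=\varphi,\qquad P_R\varphi=P_A\varphi\quad(R\in J).$$

As $Q$ commutes with the stabiliser $P_AP_R^{-1}$, we also have $P_RQ_R=\zeta Q_RP_R$ for every $R\in J$.

Let $\varphi_u$ be the component of $\varphi$ in the $\zeta^u$-eigenspace of $P_A$. The operator $Q$ fixes $\varphi$ and moves each eigenspace to the next, so $\varphi_u=Q^u\varphi_0$. In particular $\varphi_0\ne0$. Projecting $P_R\varphi=P_A\varphi$ onto the fixed space of $P_A$ gives $P_R\varphi_0=\varphi_0$.

Let $V_R$ encode the fixed space of $P_R$, as in Lemma 4.1, and put $\varphi'=(\bigotimes_{R\in J}V_R^\dagger)\varphi$. Since $V_A^\dagger$ annihilates $\varphi_u$ for $u\ne0$, we get $\varphi_0=(\bigotimes_{R\in J}V_R)\varphi'$. By fact 1, $\varphi'$ is a stabiliser tensor. Define

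$$W_R\big(|u\rangle\otimes|y\rangle\big)=Q_R^uV_R|y\rangle\qquad(0\le u<p).$$

Different values of $u$ give different eigenspaces of $P_R$, so $W_R$ is an isometry. Moreover,

$$\Big(\bigotimes_{R\in J}W_R\Big)\Big(\sum_u|u\rangle^{\otimes|J|}\otimes\varphi'\Big)=\sum_uQ^u\varphi_0=\varphi .$$

This splits off one $\mathrm{EPR}_p$ or one $\mathrm{GHZ}_p$, and we apply the induction hypothesis to $\varphi'$.

A circuit for $W_R$ first applies $V_R$. It then applies the one-wire factors of $Q_R^u$ one at a time, each controlled by $u$, and finally removes the control wire with $\sum_u\langle u|$. Its breadth is $\mathrm{wt}(R)+\log p$. The circuit obtained from $\varphi'$ runs beside the idle wire $u$, but its register is lighter by $\log p$, so the bound on the breadth is preserved.

For qubits, $Q\varphi=\varphi$ forces $Q^2=I$. The factors of $Q$ can then be chosen Hermitian, and the controlled gates are Clifford. ∎

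## 4.2 Three Bonds for Two Spiders

**Definition 4.4 (Triangle Network).** A *triangle network* on registers $A,B,C$ consists of three circuits, one starting from each register. Their final wires are joined in pairs, each pair belonging to two different circuits. The resulting bonds form the *core*.

The obvious triangle network for $\mathrm{GHZ}_p$ copies the wire of $B$ and joins the copies to $A$ and to $C$. It spends two core bonds, whereas (2) asks for only one and a half. The next lemma closes this gap by treating many spiders together.

**Lemma 4.5 (Sharing Spiders).** The tensor $\mathrm{GHZ}_p^{\otimes g}$ equals a triangle network on $p$-dimensional wires with $\frac32g+O(\sqrt g)$ core bonds. Each of its circuits holds at most $g+O(\sqrt g)$ wires at a time, and all gate entries are $0$ or $1$.

The same tensor is also a limit of triangle networks for which both error terms are $O(1)$.

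*Proof.* We must build a network whose entry is $1$ when the three input strings agree and $0$ otherwise. Put

$$\ell=\lceil\sqrt g\rceil,\qquad q=p^\ell,\qquad L=\lfloor g/(2\ell)\rfloor,\qquad h=g-2\ell L<2\ell .$$

Let $M=p^s$ be the least power of $p$ exceeding $4Lq^2$, so that $s=O(\sqrt g)$. The last $h$ digits are compared in the obvious way, using $2h$ core bonds.

Register $R$ reads its other digits as two integer vectors $x_R,y_R\in\{0,\dots,q-1\}^L$. The coordinates of $z_R=x_R+y_R$ have $\ell+1$ digits. Define the integers

$$f_A=\|x_A+y_A\|^2,\qquad f_B=\|z_B\|^2-2\,y_B\cdot z_B,\qquad f_C=-2\,x_C\cdot z_C .$$

The core imposes the four conditions

$$x_A=x_C,\qquad y_A=y_B,\qquad z_B=z_C,\qquad f_A+f_B+f_C\equiv0\pmod M.\tag{3}$$

*Correctness.* Suppose that the first three conditions hold, and call the common values $x,y,z$. Then

$$f_A+f_B+f_C=\|x+y-z\|^2,$$

which lies in $[0,4Lq^2]$. So the fourth condition holds exactly when $z=x+y$. In that case $x_B=z-y=x$ and $y_C=z-x=y$, and the inputs agree. Conversely, equal inputs satisfy (3).

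*The circuits.* Circuit $B$ overwrites $x_B$ with $z_B$, and circuit $C$ overwrites $y_C$ with $z_C$. This is schoolbook addition with one carry wire, and the last carry of each coordinate becomes its top digit. The first three conditions are imposed by joining the corresponding wires.

For the fourth, $A$ computes $f_A \bmod M$ in a counter of $s$ digits, and $C$ computes $-f_C\bmod M$. Circuit $B$ uses $s$ gates $\sum_u|uu\rangle$ to create two counters holding the same unconstrained value, and adds $f_B$ to the second. Its first counter is joined to that of $A$, and its second to that of $C$.

Each $f_R$ is a sum of $O(g^2)$ terms $cuv$, where $c$ is an integer and $u,v$ are digits present in the circuit. Each digit of $cuv\bmod M$ is a function of $u$ and $v$. The term can therefore be added by $s$ gates, each acting on $u$, $v$, one counter digit and a carry. The first carry is set to zero and the last is summed out.

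All gates have entries $0$ and $1$, and the inputs admit at most one consistent assignment of the other wires. So the network is the indicator function of (3) together with agreement of the last $h$ digits.

*Counting.* The core has $\ell L+\ell L+(\ell+1)L+2s+2h\le\frac32g+O(\sqrt g)$ bonds. No circuit holds more than $g+L+2s+h+1$ wires.

*The limit.* Take instead $\ell=\lfloor g/2\rfloor$ and $L=1$, so that $h\le1$, and omit the counters. Let circuit $R$ multiply by $\varepsilon^{f_R}$, which is a product of diagonal gates $\varepsilon^{cuv}$. The fourth condition is then replaced by the factor $\varepsilon^{(x+y-z)^2}$. As $\varepsilon\to0$, this tends to the indicator of $z=x+y$. ∎

**Corollary 4.6 (Triangle Form).** Let $\varphi$ be a stabiliser tensor on registers $A,B,C$, and let $k\ge1$ satisfy $\frac12(\mathrm{wt}(A)+\mathrm{wt}(B)+\mathrm{wt}(C))\le k$. Up to a known scalar, $\varphi$ equals a triangle network whose core has weight at most $k+O(\sqrt k)$ and whose circuit at $R$ has breadth at most $\mathrm{wt}(R)+O(\sqrt k)$. It is a limit of such networks with error terms $O(1)$.

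*Proof.* Start with the circuits $U_R$ of Lemma 4.3, read backwards. Let $e_p$ and $g_p$ count the factors $\mathrm{EPR}_p$ and $\mathrm{GHZ}_p$ of $\Phi$. Since the $U_R$ are isometries, the legs of $\Phi$ have total weight at most $2k$. Hence

$$\sum_p\big(e_p+\tfrac32g_p\big)\log p\le k .$$

Make each $\mathrm{EPR}_p$ a core bond, and apply Lemma 4.5 once for each prime $p\le d$. As $g_p\le k$, the errors add up to $O(\sqrt k)$, or to $O(1)$ in the limiting version. ∎

# 5 An Algorithm for Optimal Rewriting

## 5.1 The Algorithm

**Algorithm 1 (Optimal Rewrite Preprocessing).** The input is a ZX network $G$ and a layout $T$.

1. Compute a stabiliser description of $\varphi=\psi_G$, and split its wires into prime powers. Root $T$ at an internal vertex.
2. Visit each non-root vertex $t$, children first. Let $I_t$ be the legs of the slot if $t$ is a leaf, and the union of the registers of its two children otherwise. Compress $I_t$ to a register $R_t$ by Corollary 4.2, writing $\varphi=V_t\varphi'$. Replace $\varphi$ by $\varphi'$.
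3. At each leaf, keep the circuit for $V_t$. At each other non-root vertex, regard $V_t$ as a tensor on three registers and put it in triangle form. Do the same with the final $\varphi$ at the root.
4. Join these pieces along the registers $R_t$, and restore the slots and scalars. Return the resulting network $F$.

**Theorem 5.1 (Rank Congestion Is the Complexity after Rewriting).** Let $G$ be a ZX network.

1. Every rewrite $F$ of $G$ has $w(F)\ge\kappa(G)$.
2. Given a layout with $k=\kappa(G,T)$, Algorithm 1 finds in polynomial time a rewrite $F$ and a tree decomposition of $F^*$ of weight at most $k+O(\sqrt k)$.
3. There are networks $F_\varepsilon$ with $\psi_{F_\varepsilon}\to\psi_G$ and $w(F_\varepsilon)\le\kappa(G)+O(1)$. Any sequence of networks whose skeletons converge to $\psi_G$ eventually has width at least $\kappa(G)$.

In particular, with $\kappa=\kappa(G)$,

$$\kappa\le\min_Fw(F)\le\kappa+O(\sqrt\kappa).$$

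*Proof.* Part 1 is Lemma 3.3.

For part 2, every step of the algorithm is an exact identity, so $\psi_F=\psi_G$. The running time is polynomial by fact 2 and Section 4.

Let $A_t$ be the set of slots below $t$. When $t$ is visited, the current tensor differs from $\psi_G$ by isometries that each act inside $A_t$ or inside its complement. Therefore $\mathrm{wt}(R_t)=\rho(A_t)$.

It follows that the three registers at an internal vertex have weights $\rho(A),\rho(B),\rho(C)$. Their half sum is at most $k$, and by (1) so is each of them. By Corollary 4.6, every core has weight at most $k+O(\sqrt k)$, and the breadths of the circuits obey the same bound. The circuit at a leaf has breadth equal to the weight of its slot, which is at most $k$.

Each edge of $T$ now carries two circuits placed end to end. They run from a core to another core or to a slot. Build a tree decomposition on a subdivision of $T$ as follows.

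- The bag at an internal vertex is its core.
- The bag at a leaf is the set of legs of its slot.
- Each edge is subdivided once per gate, in order. The bag of a gate holds all wires present immediately before or immediately after it.

Every bond appears in some bag, and the bonds at any one tensor share a bag. The bags containing a given bond form a path, because a wire is present without interruption between its two ends. So this is a tree decomposition of $F^*$. A gate has $O(1)$ legs, so each bag has weight at most $k+O(\sqrt k)$.

For part 3, take an optimal layout and use the limiting version of Corollary 4.6 in step 3. The skeleton depends continuously on the tensors at the vertices of $T$, so it converges to $\psi_G$.

Conversely, suppose that $\psi_{F_j}\to\psi_G$. Matrix rank is lower semicontinuous and there are finitely many sets of slots, so $\kappa(F_j)\ge\kappa(G)$ for large $j$. Now apply Lemma 3.3 to $F_j$. ∎

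If all bonds of $G$ have the same prime dimension, then so do those of $F$. For qubits, the gates in part 2 come from a finite list. Replacing each by a fixed ZX diagram enlarges the bags by $O(1)$, so the output may be taken to be a ZX diagram.

The method can also be made safe in Han's sense. Any tree decomposition for $G$, or for a network already preprocessed by other means, gives a layout by Lemma 3.2. One runs Algorithm 1 on that layout and keeps the better of the two decompositions.

**Corollary 5.2 (Contraction along a Rank Decomposition).** A graph-like ZX diagram with $n$ spiders and a given rank decomposition of width $r\ge1$ can be evaluated by rewriting and bond-by-bond contraction in $2^{3r/2+O(\sqrt r)}n^{O(1)}$ arithmetic operations.

*Proof.* A rank decomposition of width $r$ is a layout in which every part has $\rho\le r$. Hence $\kappa(G,T)\le3r/2$. ∎

## 5.2 Comparison with $K_3$ Preprocessing

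On the underlying graph, each of Han's two operations replaces a triangle by a tree joining its three corners. The tree is a path for *K3 remove edge*, and a possibly subdivided star for *unfuse and K3 complementation*. The edges of that tree never again lie in a triangle.

**Lemma 5.3 ($K_3$ Preprocessing at Most Halves the Width).** If $F$ is obtained from a graph-like diagram $G$ by these operations, then $\mathrm{tw}(G^*)+1\le2(\mathrm{tw}(F^*)+1)$.

*Proof.* The triangles that are replaced are edge-disjoint triangles of $G$. Route each of their edges through the corresponding tree, and route every other edge along itself. Each bond of $F$ carries at most two routes.

In a tree decomposition of $F^*$, replace each bond by the edges routed through it. A route is connected in $F^*$, so the bags containing its edge form a subtree. All routes starting at a vertex begin with bonds at that vertex, and these bonds share a bag. The result is a tree decomposition of $G^*$ with bags at most twice as large. ∎

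Han's benchmarks use Erdős–Rényi graphs. In the dense case we can give their asymptotic behaviour.

**Corollary 5.4 (Random Diagrams).** Consider a graph-like diagram on a uniformly random graph with $n$ vertices, with every phase a slot. With probability tending to one, $K_3$ preprocessing leaves a line graph of treewidth $\Omega(n^2)$, while the minimum over all rewrites is $n/2\pm O(\sqrt n)$.

*Proof.* In any layout, direct each edge towards a side with at least half of the leaves. A sink is an internal vertex whose three parts have size at most $n/2$.

One of those parts has size at least $n/3$. By Chernoff's inequality and a union bound, with high probability every set of size between $n/3$ and $n/2$ has $\Omega(n^2)$ edges leaving it. Lemma 3.2, with the spiders themselves as slots, gives $\mathrm{tw}(G^*)=\Omega(n^2)$. Lemma 5.3 then gives the first claim.

Since $\rho(A)\le|A|$, we have $\kappa\le n/2$. Now let $|A|=a\le n/2$. If $\rho(A)\le a-s$, then some $s$ rows of the cut matrix lie in the span of the other $a-s$ rows. This has probability at most

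$$2^n\,2^{s(a-s)}\,2^{-s(n-a)}\le2^{n-s^2}.$$

Take $s=\lceil2\sqrt n\rceil$ and sum over $A$. With high probability, all such sets have $\rho(A)\ge|A|-2\sqrt n$. At the sink this gives $\kappa\ge n/2-3\sqrt n$, and Theorem 5.1 completes the proof. ∎

The exponent $n/2$ was already attained in [15]. The corollary shows that no rewrite lowers the contraction width below it by more than $O(\sqrt n)$.

## 5.3 Limitations of Optimal Rewriting

1. Algorithm 1 takes a layout as input. If every tensor is a slot, finding the best layout is the problem of finding the best contraction order, so some search remains necessary.
2. The lower bound concerns rewrites that are valid for every filling of the slots. By multilinearity, this includes any rewrite that is valid whenever each phase is $\pi/4$ or $-\pi/4$. It does not cover identities that depend on particular values of the phases.
3. Our measure is the treewidth of the line graph. Algorithms that let one index be shared by three or more tensors, or that use fast matrix multiplication, fall outside this model.
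4. The additive terms may outweigh the gain when $\kappa$ is small. We make no claim about practical running times.

# 6 Clifford Rewrites

In this section all wires are qubits. A *Clifford rewrite* is a rewrite in which every tensor other than the slots is a stabiliser tensor. Spider unfusion, strong complementarity, local complementation and pivoting all produce Clifford rewrites. The adders of Lemma 4.5 do not, and we show that this difference matters.

## 6.1 The Best Clifford Rewrite

For a stabiliser tensor $\varphi$ on $A,B,C$, let $g$ be the number of GHZ factors in Lemma 4.3, and let $e_{AB},e_{BC},e_{CA}$ be the numbers of EPR factors. As in [5],

$$g=\log|S|-\log|S_{AB}S_{BC}S_{CA}|,\qquad 2e_{BC}=\rho(B)+\rho(C)-\rho(A)-g .$$

Indeed, both right-hand sides are additive under outer products and unchanged by Clifford isometries on a register. Both identities hold for a single EPR or GHZ factor. So the four numbers depend only on $\varphi$. Define

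$$\sigma(\varphi)=e_{AB}+e_{BC}+e_{CA}+2g=\frac{\rho(A)+\rho(B)+\rho(C)+g}{2}=\rho(B)+\rho(C)-e_{BC}.\tag{4}$$

Let $\kappa_{\rm Cl}(G)$ be defined like $\kappa(G)$, with the half sum at each internal vertex replaced by $\sigma$ of the skeleton divided into its three parts.

**Lemma 6.1 (Local Clifford Maps Do Not Increase $\sigma$).** If $K$ is a Clifford map on one register and $K\varphi\ne0$, then $\sigma(K\varphi)\le\sigma(\varphi)$.

*Proof.* By symmetry, let $K$ act on $A$. In the normal form, write $\Phi=\mathrm{EPR}_2^{\otimes e_{BC}}\otimes\Phi_0$, where the displayed pairs join $B$ to $C$. Then

$$K\varphi=c\,(U_B\otimes U_C)\big(\mathrm{EPR}_2^{\otimes e_{BC}}\otimes KU_A\Phi_0\big).$$

The last factor is a stabiliser tensor, so by additivity $e_{BC}$ does not decrease. The ranks $\rho(B)$ and $\rho(C)$ do not increase. The final expression in (4) gives the claim. ∎

**Theorem 6.2 (Complexity after Clifford Rewriting).** For every qubit ZX network $G$, the minimum of $\mathrm{tw}(F^*)+1$ over Clifford rewrites $F$ lies between $\kappa_{\rm Cl}(G)$ and $\kappa_{\rm Cl}(G)+O(1)$. Moreover, $\kappa(G)\le\kappa_{\rm Cl}(G)\le\frac43\kappa(G)$.

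*Proof.* Apply Lemma 3.2 to a Clifford rewrite of width $w$. At an internal vertex, the bonds between different classes form a product of at most $w$ EPR factors, which has $\sigma\le w$. With its slots removed, each class is a Clifford map from its ends of these bonds to the legs of its slots. Applying the three maps gives $\psi_G$, so $\sigma(\psi_G)\le w$ by Lemma 6.1. This proves the lower bound.

For the upper bound, run Algorithm 1 on a layout attaining $\kappa_{\rm Cl}$, but give each GHZ factor its two obvious core bonds. All gates are then Clifford.

The skeleton is obtained from the tensor at any internal vertex by applying multiples of Clifford isometries to its three registers. Towards the children this holds by construction. Towards the parent it holds because the compressed tensor has a scalar reduced density matrix on $R_t$, by fact 3.

The core therefore has exactly $\sigma(\psi_G)$ bonds. By (1) and (4), each circuit has breadth at most $\sigma(\psi_G)+O(1)$. The tree decomposition in Theorem 5.1 now has weight at most $\kappa_{\rm Cl}+O(1)$.

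Finally, $g$ is at most each of $\rho(A),\rho(B),\rho(C)$, and hence at most a third of their sum. The last claim follows from (4). ∎

## 6.2 Clifford Rewrites Are Not Enough

**Theorem 6.3 (The Factor $4/3$ Is Attained).** For every $n\ge4$ there is a ZX diagram with $O(n)$ phases that has a rewrite with $\mathrm{tw}(F^*)\le\frac32n+O(\sqrt n)$, while every Clifford rewrite has $\mathrm{tw}(F^*)\ge2n-7$.

*Proof.* We first need a list of $150n$ vectors in $\mathbb F_2^n$ such that any third of them span a space of dimension at least $n-1$. Choose the vectors at random. By Hoeffding's inequality, a given subspace of codimension two contains a third of them with probability at most $e^{-150n/72}$. There are fewer than $4^n$ such subspaces, so a suitable list exists.

Each vector $v$ of the list gives three slots, labelled $(v,0)$, $(0,v)$ and $(v,v)$. The slots thus form three *families*, and the spans of different families meet only in zero. Take the skeleton

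$$\psi=\sum_{y\in\mathbb F_2^{2n}}\ \bigotimes_{\text{slots }b}|b\cdot y\rangle ,$$

where a slot is identified with its label. This is a diagram of $2n$ spiders with one phase gadget per slot.

Its $Z$-type stabilisers are the linear dependencies among the labels, and its $X$-type stabilisers are the strings $(b\cdot y)_b$. Together they generate $S$. By fact 3,

$$\rho(A)=\dim\langle A\rangle+\dim\langle\bar A\rangle-\dim\langle A\cup\bar A\rangle=\dim\big(\langle A\rangle\cap\langle\bar A\rangle\big).\tag{5}$$

*Upper bound.* Attach the slots of each family one at a time along a path, and join the three paths at a central vertex. By (5), the half sum is at most $n+\frac12$ along the paths and at most $\frac32n$ at the centre. Apply Theorem 5.1.

*Lower bound.* Fix any layout. Say that a set of slots *holds* a family if it contains at least a third of it. Each family is held by some side of each edge, so one side of each edge holds at least two families.

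Suppose that both sides of some edge hold two families. Then both spans have dimension at least $2n-2$, and $\rho\ge2n-4$ across that edge. By (1) and (4), $\sigma\ge2n-4$ at an internal end of the edge.

Otherwise, direct each edge towards the unique side that holds at least two families. A single slot holds no family, so any sink is an internal vertex. At a sink, each part holds at most one family, and each family is held by some part. The parts $A,B,C$ therefore hold three different families.

In each part, keep $n-1$ slots with independent labels from the family it holds. Apply $\langle0|+\langle1|$ to all other legs. The resulting tensor $\varphi$ has the same form as $\psi$, on the $3(n-1)$ labels kept. By (5),

$$\rho_\varphi(B),\ \rho_\varphi(C)\ \ge\ (n-1)+(2n-2)-2n=n-3 .$$

The labels kept in $B\cup C$ are independent, so every stabiliser of $\varphi$ supported there is of $X$-type. An EPR factor between $B$ and $C$ would give two such stabilisers whose restrictions to $B$ anticommute. Hence $e_{BC}(\varphi)=0$, and (4) and Lemma 6.1 give $\sigma(\psi)\ge\sigma(\varphi)\ge2n-6$.

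In both cases the layout has a vertex with $\sigma\ge2n-6$. So $\kappa_{\rm Cl}\ge2n-6$, and Theorem 6.2 finishes the proof. ∎

# 7 Conclusion and Future Work

The least contraction width that rewrite preprocessing can reach is the rank congestion, up to an additive $O(\sqrt\kappa)$. This holds for every ZX network and for arbitrary bounded bond dimensions. Once a layout is chosen, the rewrite is found in polynomial time, so the search over diagrams reduces to a search over trees. On qubits, Clifford rewrites reach the value $\kappa_{\rm Cl}$ instead, which can be larger by a factor of $4/3$.

## 7.1 Future Work

The first question is whether the term $O(\sqrt\kappa)$ is needed for exact rewrites. Consider three slots joined by $\mathrm{GHZ}_2^{\otimes g}$. A rewrite of width $\frac32g+O(1)$ would, by (2), have weight at most $g/2+O(1)$ between each pair of classes. It would follow that $N\times N$ matrix multiplication has subrank $\Omega(N^2)$, which to our knowledge is open.

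The second is whether an optimal layout can be found in time $f(\kappa)n^{O(1)}$ for some function $f$. For graph-like diagrams, an optimal rank decomposition comes within a factor of $3/2$.
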